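# Two-magnon scattering in the adiabatic limit of the spin–phonon model with unrestricted phonon number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the zero-temperature Raman spectrum of the square-lattice $S=1/2$ Heisenberg antiferromagnet with dynamical bond phonons, in the limit of small phonon frequency $\omega_0$ at fixed coupling $\alpha$. The phonon number is unrestricted, $\alpha/J$ is arbitrary, and convergence is proven uniformly in the number of spins. The $\omega_0^2$ falloff of the $A_{1g}$ intensity, found by Reilly and Rojo with truncated phonons, does not survive: the weight of the line tends to $15/32$ per spin, as in the $B_{1g}$ channel. A model of static disorder becomes exact, but it is not the random-exchange antiferromagnet. It describes two triplets on a columnar dimer background, with Gaussian disorder that we obtain in closed form.

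## I. Introduction

The $S=1/2$ Heisenberg model on the square lattice accounts for most magnetic properties of the undoped cuprates. Raman scattering is a long-standing exception. The two-magnon line in the $B_{1g}$ channel is broader than spin-wave theory predicts. A sizable signal also appears in the $A_{1g}$ channel, where the scattering operator commutes with the Hamiltonian.

Haas *et al.* and Nori *et al.* [1] attributed both features to phonons. In the spirit of the Williams–Lax approximation [2], they replaced the slow lattice motion by independent, static, Gaussian exchange integrals. Reilly and Rojo [3] tested this replacement on ladders of six and eight spins, allowing one or two phonons per bond. Using numerical results and perturbation theory at $\alpha\ll J$, they concluded that the static model describes the dynamical one at infinitesimal $\omega_0$. They also found that the $A_{1g}$ intensity vanishes as $\omega_0^2$.

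Sandvik *et al.* [4] pointed out the need to treat fully dynamical phonons on larger lattices. Later calculations added multispin interactions [5], phonon-assisted scattering operators [6], or charge degrees of freedom [7]. As far as we know, none controls the limit $\omega_0\to0$ on an infinite lattice.

The ground state has also remained unsettled. For classical phonons, several distortion patterns have been compared [8]. For quantum phonons, the simulations of Aits and Löw [9] showed no dimerization. Weber [10] found a valence-bond solid on the honeycomb lattice. He suggested that one also exists on the square lattice, at couplings which the sign problem puts out of reach.

Here we solve the limit considered in Ref. [3], for the same Hamiltonian, with no truncation, no expansion in $\alpha/J$, and no bound on the size. Section II defines the dynamical model and the static model to which it converges. Section III states the result, proves it, and discusses its scope. Section IV gives the conclusions.

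## II. Model and Procedure

Write $h_b=\vec S_i\cdot\vec S_j$ for a nearest-neighbor bond $b=ij$. The Hamiltonian is

$$H=\sum_b\left\{\left[J-\alpha(a_b^\dagger+a_b)\right]h_b+\omega_0\left(a_b^\dagger a_b+\tfrac12\right)\right\},\tag{1}$$

with $J\ge0$ and $\alpha>0$. The lattice has $N$ sites and $N_b$ bonds. It is either an $\ell\times\ell$ torus with $\ell\ge6$ even, or an open $2\times\ell$ ladder with $\ell\ge3$. The ladders include those of Ref. [3].

For any ground state $\psi$, of energy $E_0$, the intensity per spin is

$$I(\omega)=\frac1N\sum_\nu|\langle\nu|R|\psi\rangle|^2\,\delta(\omega-E_\nu+E_0),\qquad R=\sum_b r_bh_b .\tag{2}$$

For $A_{1g}$ we take $r_b=1$. For $B_{1g}$ we take $r_b=1$ on horizontal bonds and $r_b=-1$ on vertical bonds.

The static model is defined on a dimer covering. The bonds joining two neighboring dimers form a *link*. A link is *double* if the two dimers are opposite sides of a plaquette, and *single* otherwise. The *columnar* coverings are the four coverings of the torus in which every dimer has two double links, and the covering of the ladder by its rungs.

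On the dimers $d$ of a columnar covering, place two hard-core bosons with Hamiltonian

$$H_2=\sum_d\eta_d\,t_d^\dagger t_d-\sum_{l=dd'}K_l\left[\tfrac14\left(t_d^\dagger t_{d'}+t_{d'}^\dagger t_d\right)+\tfrac12\,t_d^\dagger t_d\,t_{d'}^\dagger t_{d'}\right].\tag{3}$$

The coefficients are independent Gaussian variables:

| Variable | Mean | Variance |
|---|---|---|
| $\eta_d$ | $0$ | $\alpha^2$ |
| $K_l$, single link | $4J/3$ | $2\alpha^2/\sqrt3$ |
| $K_l$, double link | $4J$ | $2\sqrt2\,\alpha^2$ |

Let $|l\rangle$ be the state with both ends of link $l$ occupied, and let a bar denote the Gaussian average. The static line shape is

$$I_{\rm st}(\epsilon)=\frac1N\,\overline{\langle\phi|\delta(\epsilon-H_2)|\phi\rangle},\qquad|\phi\rangle=-\frac{\sqrt3}4\sum_l\sum_{b\in l}r_b\,|l\rangle .\tag{4}$$

It is the same for all four columnar coverings of the torus.

In the proofs we set $\alpha=1$ and write $\lambda=\omega_0/\alpha$ and $J_s=3/(2\lambda)$. The phonon coordinates are the exchange integrals $J_b=J-(a_b^\dagger+a_b)$, with momenta $p_b=-i\partial/\partial J_b$. With $E_*=-N[9/(32\lambda)+3J/8]$,

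$$H-E_*=\lambda\sum_bp_b^2+U,\qquad U=\sum_b\left[J_bh_b+\frac\lambda4(J_b-J)^2\right]-E_* .\tag{5}$$

Positive constants $c,C$ never depend on $\lambda$ or on the lattice.

Given any set of disjoint dimers, put $y_d=J_d-J_s$ on the dimers and $y_b=J_b$ on the other bonds touching them. Let $n_d=h_d+3/4$ be the triplet projector, and define

$$\hat n=\sum_dn_d,\qquad H_0=J_s\hat n,\qquad V=\sum_dy_dn_d+\sum_{b\ \rm other}y_bh_b .\tag{6}$$

For a complete covering one has exactly $U=H_0+V+(\lambda/4)\sum_b(y_b-J)^2$. We write $h_b^{(m)}$ and $V^{(m)}$ for the parts of these operators that change $\hat n$ by $m$.

We use the bond operators of Ref. [11]. On each dimer let $\vec L$ be the sum of the spins and $\vec D$ their difference, with the even sublattice first. The operator $D^\mu$ exchanges the singlet with the triplet $|\mu\rangle$, $\mu=x,y,z$. A bond from the even end of $d$ to the odd end of $d'$ has

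$$h_b=\tfrac14(\vec L_d+\vec D_d)\cdot(\vec L_{d'}-\vec D_{d'}).$$

Let $|s\rangle$ be the product of singlets. Let $T_{dd'}=3^{-1/2}\sum_\mu|\mu\mu\rangle\langle ss|$ create two triplets of total spin zero, and extend this linearly to $T(\varphi)$ for any two-boson state $\varphi$. Since $\vec L_d\cdot\vec L_{d'}=-2$ on such a pair, for $b\in l$ we have

$$h_b|s\rangle=-\frac{\sqrt3}4T_l|s\rangle,\qquad V^{(0)}T(\varphi)|s\rangle=T\big((H_2+2J)\varphi\big)|s\rangle,\tag{7}$$

with $\eta_d=y_d-J$ and $K_l=\sum_{b\in l}y_b$. Without disorder, this two-triplet problem is familiar from Raman scattering in ladders [12].

## III. Results and Discussion

Let $\Omega=3\alpha^2/\omega_0+2J$. Our main result is the following.

*Let $\omega_0\to0$ at fixed $\alpha$. In both channels, for every continuous $f$ of compact support and every fixed $\omega_1$,*

$$\begin{aligned}
(a)\quad&\int f(\omega-\Omega)\,I(\omega)\,d\omega-\int f(\epsilon)\,I_{\rm st}(\epsilon)\,d\epsilon\to0,\\
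(b)\quad&\frac1\Omega\int\omega I(\omega)\,d\omega-\int I_{\rm st}(\epsilon)\,d\epsilon\to0,\\
(c)\quad&\int_0^{\omega_1}\omega I(\omega)\,d\omega\to0 .
\end{aligned}\tag{8}$$

*The convergence is uniform in the lattice, in the choice of ground state, and in $J/\alpha$ on bounded intervals.*

Statement $(a)$ gives the line shape, and $(b)$ shows that this line exhausts the first-moment sum rule. By $(c)$, no weight remains at any fixed nonzero frequency. Uniformity allows the thermodynamic limit to be taken first.

The weight, center and variance $\Gamma^2$ of the limiting line follow by applying $H_2$ once to $|\phi\rangle$. On a torus with $\ell\ge10$, both channels have weight $15/32$ and center $3\alpha^2/\omega_0+4J/15$, and

$$\Gamma^2=\left(2+\frac{11}{20\sqrt3}+\frac{7\sqrt2}{10}\right)\alpha^2+\frac{J^2}{225}\times\begin{cases}1804&(A_{1g})\\844&(B_{1g}).\end{cases}\tag{9}$$

On a ladder the weight is $3(\ell-1)/(8\ell)$. This is $1/4$ for six spins and $9/32$ for eight.

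We prove Eq. (8) in four steps.

**Step 1: The potential is minimized by dimer coverings.** For arbitrary real $w_b$, let $\mathcal E(w)$ be the lowest eigenvalue of

$$\sum_b\left(w_bh_b+\tfrac14w_b^2\right)+\tfrac9{32}N .$$

Let $w_x\in\mathbb R^4$ list the couplings at site $x$, with missing bonds counted as zero. Let $W$ be the set of permutations of $(\frac32,0,0,0)$. We claim that

$$\mathcal E(w)\ge c\sum_x{\rm dist}(w_x,W)^2 .\tag{10}$$

Taking $w_b=-2\langle h_b\rangle$ gives $\sum_b\langle h_b\rangle^2\le9N/32$ in every spin state. This is an $S=1/2$ counterpart of Rokhsar's theorem for large-$N$ antiferromagnets [13].

It suffices to treat the torus. A ladder can be embedded in a larger torus whose remaining sites form isolated dimers with $w=3/2$.

Following Anderson [14], write the operator above as $\frac12\sum_xv(w_x)$, where

$$v(w)=\sum_{j=1}^4\left(w_j\,\vec S_0\cdot\vec S_j+\tfrac14w_j^2\right)+\tfrac9{16}.$$

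Let $g(w)$ be the lowest eigenvalue of this star operator.

Suppose first that all $w_j\ge0$. The singlet projectors $P_j=\frac14-\vec S_0\cdot\vec S_j$ satisfy $\|P_jP_k\|=G_{jk}\equiv(1+\delta_{jk})/2$. The operator $\sum w_jP_j$ has the same norm as the block matrix $(\sqrt{w_jw_k}P_jP_k)$, which is at most the norm of $(\sqrt{w_jw_k}G_{jk})$. The latter is the maximum of $\sum w_ju_j^2$ on the ellipsoid $u\cdot G^{-1}u=1$. This ellipsoid is the singlet monogamy surface of Kay *et al.* [15]. At the maximizer,

$$g(w)\ge\sum_j\left(\tfrac12w_j-u_j^2+\tfrac14\right)^2+\tfrac9{16}-\sum_j\left(u_j^2-\tfrac14\right)^2 .\tag{11}$$

Write $u_j=m+z_j$ with $\sum z_j=0$ and $\tau=\sum z_j^2$. We may take $m\ge0$, and the constraint reads $m^2=\frac58-\frac54\tau$. Parametrize

$$2z=(s_1+s_2+s_3,\ s_1-s_2-s_3,\ s_2-s_1-s_3,\ s_3-s_1-s_2).$$

Then $\tau=\sum s_i^2$, and

$$\sum z_j^3=3s_1s_2s_3\le\frac{\tau^{3/2}}{\sqrt3},\qquad\sum z_j^4=\frac{\tau^2}4+\sum_{i<k}s_i^2s_k^2\le\frac{7\tau^2}{12}.$$

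Therefore

$$\tfrac9{16}-\sum\left(u_j^2-\tfrac14\right)^2=\tfrac12\tau+\tfrac54\tau^2-4m\sum z_j^3-\sum z_j^4\ge\tau\left[\tfrac12+\tfrac23\tau-4m\sqrt{\tau/3}\right].$$

The bracket is nonnegative, because

$$\left(\tfrac12+\tfrac23\tau\right)^2-\tfrac{16}3m^2\tau=\left(\tfrac12-\tfrac83\tau\right)^2 .$$

Equality throughout requires either $\tau=0$, or that $u$ be a permutation of $(1,\frac12,\frac12,\frac12)$. Thus $g\ge0$ for $w\ge0$, and $g$ can vanish only on $W$ and at the uniform point $w_j=3/4$.

Near $W$, put $w=(\frac32,0,0,0)+\delta$ and $\vec m=\sum_{j\ge2}\delta_j\vec S_j$. For $\delta$ of any sign, degenerate perturbation theory gives

$$g=\tfrac14|\delta|^2-\tfrac16\|\vec m^{\,2}\|+O(|\delta|^3).\tag{12}$$

If $w\ge0$, then $\vec S_j\cdot\vec S_k\le\frac14$ implies $\vec m^{\,2}\le\frac54|\delta|^2$. Hence $g\ge|\delta|^2/24+O(|\delta|^3)$.

We next exclude the uniform point. Repeated reflections through bond midpoints turn a star $w\ge0$ into a periodic pattern. Let $g_3(w)\ge3g(w)$ be the lowest eigenvalue of the sum of $v$ over three consecutive sites in a row of this pattern.

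Suppose $g_3$ vanished at the uniform point. The null vector would be a ground state of all three stars. It would then be symmetric in the four neighbors of each site, with $\langle h_b\rangle=-3/8$. The neighbors of the two outer sites overlap, so they would form one symmetric group of seven spins. The neighbors of the middle site form a symmetric group of four. A bond at the middle site joins these two groups, of spins $7/2$ and $2$, so $\langle h_b\rangle\ge-9/28>-3/8$. This is a contradiction.

By continuity, Eq. (12), and quadratic growth at infinity, we obtain for all $w\in\mathbb R^4$

$$g_3(|w|)\ge c\;{\rm dist}(w,W\cup-W)^2,\tag{13}$$

where $|w|$ is taken componentwise.

For mixed signs $g$ can be negative. We handle these with reflection positivity [16], which was applied to Peierls problems in Ref. [17]. Cut the torus into two halves through bond midpoints. Let $w^\pm$ be obtained by reflecting either half onto the other, and replacing $w_b$ by $|w_b|$ on the cut bonds.

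After a rotation of one sublattice, $h_b=-\sum_\mu X_i^\mu X_j^\mu$, with real matrices $X^\mu=S^x,iS^y,S^z$. Expand the partition function $Z$ in the cut bonds. Each term is a product of cut couplings and two real traces, one for each half. The Cauchy–Schwarz inequality with weights $\prod|w_b|$ gives $Z(w)^2\le Z(w^+)Z(w^-)$. At zero temperature,

$$2\mathcal E(w)\ge\mathcal E(w^+)+\mathcal E(w^-).$$

Let $w^x$ be the periodic pattern generated by $|w_x|$. The function $\Phi(w)=\mathcal E(w)-N^{-1}\sum_x\mathcal E(w^x)$ obeys the same inequality. Minimize $\Phi$ over the finitely many configurations with entries among the numbers $\pm w_b$. Both reflections of a minimizer are again minimizers.

If $k$ consecutive columns are mirror images joined by nonnegative couplings, a reflection at their edge produces $\min(2k,\ell)$ such columns. Repeating this for columns and then rows leads to a minimizer of the form $w^x$, where $\Phi=0$. Thus $\Phi\ge0$, and we have two bounds:

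$$\mathcal E(w)\ge\tfrac16\sum_xg_3(|w_x|),\qquad\mathcal E(w)\ge\tfrac12\sum_xg(w_x).$$

By Eq. (12), $g\ge-C\,{\rm dist}(w,W)^2$ everywhere, while $g=3/4$ on $-W$. Together with Eq. (13), a convex combination with sufficiently small weight on the second bound proves Eq. (10).

**Step 2: The ground state is locally columnar and Gaussian.** Let $w_b=\lambda J_b$ and $\Delta_x={\rm dist}(w_x,W)/\lambda$. Since $|\sum_{b\ni x}J_b-J_s|\le2\Delta_x$, Eq. (10) gives

$$U\ge\frac\lambda4N_bJ^2+\lambda\sum_x\left(c\Delta_x^2-\tfrac12J\Delta_x\right).\tag{14}$$

For any set of disjoint dimers, introduce the anti-Hermitian Schrieffer–Wolff generator [18]

$$Q=-\sum_{m\ne0}\frac{V^{(m)}}{mJ_s},\qquad[H_0,Q]=V^{(0)}-V .$$

Only overlapping terms fail to commute, so Taylor's formula gives

$$\left\|e^{-Q}(H_0+V)e^{Q}-H_0-V^{(0)}-\tfrac12[V+V^{(0)},Q]\right\|\le C\lambda^2\sum_b|y_b|^3 .\tag{15}$$

By Eq. (7), each link contributes $-\lambda K_l^2/16$ to the singlet expectation of the commutator.

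We call dimers and links *cells*, and associate with a cell $\gamma$ the oscillator

$$H_\gamma=\sum_{b\in\gamma}p_b^2+U_\gamma,\qquad U_d=\tfrac14(y_d-J)^2,\qquad U_l=\tfrac14\sum_{b\in l}(y_b-J)^2-\tfrac1{16}K_l^2 .$$

On a link of $k$ bonds, the coordinate $K_l$ has frequency $\sqrt{1-k/4}$. Its ground-state mean is $kJ/(1-k/4)$ and its variance is $k/\sqrt{1-k/4}$. The ground states of the $H_\gamma$ therefore give the distributions tabulated in Sec. II. All gaps are at least $1/\sqrt2$.

The ground energies $e_\gamma$ are $\frac12$ for a dimer and

$$e_1=\frac{\sqrt3}4-\frac{J^2}{12},\qquad e_2=\frac12+\frac{\sqrt2}4-\frac{J^2}2$$

for single and double links. A double link is favored over two single links by

$$\kappa=2e_1-e_2=\tfrac14\left(2\sqrt3-2-\sqrt2\right)+\tfrac13J^2>0 .$$

A similar selection by fluctuations occurs in large-$N$ antiferromagnets [19].

A covering with $N_2$ double links has

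$$\sum_\gamma e_\gamma=N/4+e_1(N_b-N/2)-\kappa N_2 .$$

For a columnar covering, $N_2$ equals $N_2^{\rm col}=N/2$ on the torus and $\ell-1$ on the ladder. We call the corresponding sum $e_{\rm col}$.

As a trial state take $e^Q|s\rangle$ for a columnar covering, multiplied by the oscillator ground states. The spin factor is normalized and has derivatives $O(\lambda)$, so it adds $O(\lambda^3N)$ to the kinetic energy. With Eq. (15),

$$E_0-E_*\le\lambda e_{\rm col}+C\lambda^2N .\tag{16}$$

Combining this with Eq. (14) gives

$$\sum_b\langle p_b^2\rangle+\sum_x\langle\Delta_x^2\rangle\le CN .\tag{17}$$

To prove uniform convergence, it suffices to show that every sequence of systems with $\lambda\to0$ has a subsequence obeying Eq. (8). Choose one along which the distribution of $\Delta_x$, averaged over $x$, converges weakly. By Eq. (17) the limit has a finite second moment. If $B_M$ is the number of sites with $\Delta_x>M/2$, it follows that

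$$M^2\langle B_M\rangle=o(N).\tag{18}$$

Here and below, $o(\cdot)$ refers to the limit $\lambda\to0$ followed by $M\to\infty$.

We now derive a lower bound matching Eq. (16). Fix the couplings. Call a bond $d$ a *good dimer* if $|J_d-J_s|\le M$ and $|J_b|\le M$ on all adjacent bonds. For small $\lambda$ the good dimers are disjoint, and they leave at most $CB_M$ sites uncovered. Good cells are the good dimers and the links between them. Define $H_0$ and $V$ with respect to the good dimers.

Let $U'$ be the potential with all the associated $y_b$ set to zero. Then

$$U=U'+V+\frac\lambda4\sum\left[(y_b-J)^2-J^2\right].$$

The operator $U'-H_0$ acts only on uncovered spins. Equation (14), applied to the modified couplings, bounds it below by $\lambda N_bJ^2/4-C\lambda B_M$.

For $H_0+V$ we use Eq. (15) and three estimates.

1. Each term of $V^{(0)}$ vanishes when the dimers it touches are singlets. Hence $V^{(0)}\ge-CM\hat n$.
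2. The commutator is a sum of Hermitian local terms $O$ with $\|O\|\le C\lambda M^2$. At most $CB_M$ of them involve uncovered spins.
3. Each remaining term obeys $O\ge\langle s|O|s\rangle-\|O\|^2-(1+2\|O\|)\sum n_d$, with the sum over its support. This follows by splitting $O$ with the local singlet projector.

For small $\lambda$, the term $H_0=J_s\hat n$ absorbs all the negative multiples of $n_d$. Thus

$$U\ge\lambda\sum_{\gamma\ \rm good}U_\gamma-C\lambda M^2B_M-CM^4\lambda^2N .\tag{19}$$

To include the kinetic energy, take a smooth function $0\le\chi\le1$ that equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$. For each possible dimer put $\chi_d=\prod\chi(y_b/M)$, with the product over $d$ and its adjacent bonds. For each possible link put $\chi_l=\chi_d\chi_{d'}$. These functions vanish unless the cell is good, so $\sum_{\gamma\ni b}\chi_\gamma^2\le1$. They equal $1$ on all but $CB_M$ good cells.

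Their derivatives are $O(1/M)$, so Eq. (17) gives

$$\sum_b\langle p_b^2\rangle\ge\sum_\gamma\sum_{b\in\gamma}\|p_b\chi_\gamma\psi\|^2-CN/M .$$

Let $\Pi_\gamma$ project on the ground state of $H_\gamma$, and let $N_2$ now count the good double links. We have $H_\gamma\ge e_\gamma+(1-\Pi_\gamma)/\sqrt2$ and

$$\sum_\gamma e_\gamma\chi_\gamma^2\ge e_{\rm col}+\kappa(N_2^{\rm col}-N_2)-CB_M .$$

Comparing Eqs. (16) and (19), and using Eq. (18), we find

$$\kappa\langle N_2^{\rm col}-N_2\rangle+\frac1{\sqrt2}\sum_\gamma\|(1-\Pi_\gamma)\chi_\gamma\psi\|^2\le o(N).\tag{20}$$

The decomposition of $U$ above also gives the cruder bound $U\ge H_0-CMN$. With Eq. (16), this yields

$$\sum_d\|n_d\chi_d\psi\|^2\le CM\lambda N .\tag{21}$$

The first term of Eq. (20) is nonnegative and counts defects. On the torus, $2(N_2^{\rm col}-N_2)$ is at least the number of uncovered sites plus the number of good dimers lacking a double link. In a square window free of such defects, every dimer belongs to a stack that crosses the window. Stacks of different orientation would intersect, so the pattern is columnar.

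On the ladder, $N_2^{\rm col}-N_2$ counts the plaquettes without a double link. Two adjacent plaquettes can both have one only if their dimers are rungs.

We call every bond of the torus, and every rung of the ladder, an *anchor*. An anchor $d$ lies in a unique columnar covering $\mathcal D(d)$. Let $\theta_d$ be the product of the $\chi_{d'}$ over the dimers of $\mathcal D(d)$ within a fixed large distance of $d$. Let $q_d$ be the probability that $J_d>J_s/2$.

Away from defects and from the sites counted by $B_M$, the function $\theta_d$ equals the indicator of $J_d>J_s/2$. In particular $\sum_dq_d=N/2+o(N)$. By Eqs. (20) and (21), we may also replace $\theta_d\psi$ by its projection on the oscillator ground states and singlets of the window. The summed squared error is $o(N)$.

It follows that

$$\sum_d\left|\langle F_d\rangle-q_d\,\overline{\langle s|F_d|s\rangle}\right|=o(N)\tag{22}$$

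for any uniformly bounded functions $F_d$ of the couplings and spins near $d$ that vanish unless $J_d>J_s/2$. The singlets and the Gaussian average refer to $\mathcal D(d)$.

**Step 3: The line shape.** Equation (22) is local, whereas $I(\omega)$ contains correlations at all distances. We therefore use the nonnegative form

$$(A,B)=\frac{\langle[A^\dagger,[H,B]]\rangle}{N\Omega}=\frac{\langle A^\dagger(H-E_0)B\rangle+\langle B(H-E_0)A^\dagger\rangle}{N\Omega},$$

and write $\|A\|_*^2=(A,A)$. For sums of local operators, the double commutator has only $O(N)$ terms, all local.

The second expression represents $A$ by a ket and a bra. On these, $\mathcal L=[H,\cdot\,]$ acts as the self-adjoint operator $\pm(H-E_0)$. The spectral measure of $R$ for $\mathcal L$ is $|\omega|I(|\omega|)\,d\omega/\Omega$.

To control the unbounded operators we use the standard pull-through identity

$$(H-E_0+k\lambda)\,a_{b_1}\cdots a_{b_k}\psi=\sum_jh_{b_j}\prod_{i\ne j}a_{b_i}\psi .$$

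By induction, $\|a_{b_1}\cdots a_{b_k}\psi\|\le[3/(4\lambda)]^k$. After normal ordering, every fixed polynomial in $w_b=\lambda J_b$ and $\pi_b=\lambda p_b$ is therefore uniformly bounded on $\psi$. The terms of $\lambda H$ are such polynomials, with spin coefficients, and $\lambda\Omega\to3$.

Let $A$ and $B$ be sums of local functions of the couplings and spins, bounded together with their derivatives. Commuting $\pi_b$ through such a function produces a factor $\lambda$. The kinetic energy thus contributes $O(\lambda)$ to $(A,B)$. Moreover,

$$\Big\|\Big[\lambda\sum_bp_b^2,A\Big]\Big\|_*^2=O(\lambda).\tag{23}$$

Indeed, every term in this norm contains a factor $\lambda$ or a factor $\pi_b$. The latter can be moved to the right, and $\sum_b\|\pi_b\psi\|\le C\lambda N$ by Eq. (17).

Now let $A=\sum_d\theta_dA_d$ and $B=\sum_d\theta_dB_d$, where $A_d$ and $B_d$ are local spin operators polynomial in the $y_b$. Take the window of $\theta_d$ large enough to include all bonds involved in or touching them. On the support of $\theta_d$, the commutator with $U/\Omega$ equals the commutator with $\hat n/2$, up to $O(\lambda)$. Equation (22) gives

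$$(A,B)=\frac1{2N}\sum_dq_d\sum_{d'\in\mathcal D(d)}\overline{\langle s|A_d^\dagger\hat nB_{d'}+B_{d'}\hat nA_d^\dagger|s\rangle}+o(1).\tag{24}$$

Nearby anchors outside $\mathcal D(d)$ drop out because they require a Gaussian variable of order $J_s$. The cutoffs are removed from the Gaussian averages by dominated convergence.

In each use below, the inner sum is the same for all anchors of the torus. On the ladder, $q_d\to1$ on average. In both cases $\sum_dq_d$ may be replaced by a sum over one columnar covering.

Let $\phi_d$ be one half of the part of $|\phi\rangle$ on the links at $d$, so that $\phi=\sum_d\phi_d$ over a covering. Define

$$T_{d,k}=T(H_2^k\phi_d),\qquad A_k=\sum_d\theta_d\left(T_{d,k}+[Q,T_{d,k}]\right),$$

where $H_2$ and $Q$ refer to $\mathcal D(d)$. For $T=T_{d,k}$, the Jacobi identity gives

$$\big[H_0+V,\ T+[Q,T]\big]=2J_s\left(T+[Q,T]\right)+[V^{(0)},T]+[V,[Q,T]] .$$

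Both $[Q,T]$ and $[V,[Q,T]]$ are $O(\lambda)$ on the support of $\theta_d$. By Eq. (7), the operator

$$[V^{(0)},T_{d,k}]-T_{d,k+1}-2JT_{d,k}$$

annihilates $|s\rangle$. So does its adjoint, which lowers $\hat n$. Since $\Omega=2J_s+2J$, Eqs. (23) and (24) imply

$$\|(\mathcal L-\Omega)A_k-A_{k+1}\|_*=o(1),\qquad(A_j,A_k)=m_{j+k}+o(1),\qquad(A_0^\dagger,A_k)=o(1),\tag{25}$$

where $m_k$ is the $k$th moment of $I_{\rm st}$.

We next relate $A_0$ to $R$. Put $R_d=\frac12\sum_{x\in d}\sum_{b\ni x}r_bh_b$. Then

$$R-\sum_d\theta_dR_d=\sum_b\zeta_br_bh_b,\qquad|\zeta_b|\le1,$$

and Step 2 gives $\sum_b\langle\zeta_b^2\rangle=o(N)$. The squared $*$-norm of this difference is at most $CN^{-1}\sum\|\zeta_b\psi\|\,\|w_{b'}\psi\|+O(\lambda)$, summed over nearby bonds $b,b'$. It is therefore $o(1)$.

By Eq. (7), the Hermitian operator $R_d-T_{d,0}-T_{d,0}^\dagger$ has $|s\rangle$ as an eigenvector. Equation (24) then gives

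$$\|R-A_0-A_0^\dagger\|_*=o(1).\tag{26}$$

Hence $(R,R)=2m_0+o(1)$, which is statement $(b)$.

Each row of $H_2$ has a bounded number of nonzero entries, all Gaussian with bounded mean and variance. Hölder's inequality gives $|m_k|\le C^{k+1}k^{k/2}$. Along a further subsequence all moments converge, and $I_{\rm st}$ converges weakly to the unique measure $\mu$ with those moments. Since $\mu$ has exponential moments, polynomials are dense in $L^2((1+\epsilon^2)d\mu)$.

Fix a nonreal $z$ and $\delta>0$. Choose a polynomial $P=\sum c_k\epsilon^k$ with $\|1-(\epsilon-z)P\|_{L^2(\mu)}<\delta$. Equation (25) gives

$$\Big\|(\mathcal L-\Omega-z)^{-1}A_0-\sum_kc_kA_k\Big\|_*\le\frac{\delta+o(1)}{|{\rm Im}\,z|}.$$

The norm $\|(\mathcal L+\Omega)A_0^\dagger\|_*=\|(\mathcal L-\Omega)A_0\|_*$ stays bounded, so $\|(\mathcal L-\Omega-z)^{-1}A_0^\dagger\|_*=O(1/\Omega)$. Using Eqs. (25) and (26), and letting $\delta\to0$, we obtain

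$$\left(R,(\mathcal L-\Omega-z)^{-1}R\right)\to\int\frac{d\mu(\epsilon)}{\epsilon-z}.$$

Convergence of these Stieltjes transforms implies that $(1+\epsilon/\Omega)I(\Omega+\epsilon)\,d\epsilon$ converges to $\mu$ on continuous functions of compact support. This is statement $(a)$.

**Step 4: Finite frequencies.** Use the cutoffs $\chi_\gamma$ again, now with $M=J_s/4$, and define

$$R^{(m)}=\sum_\gamma\chi_\gamma\sum_{b\in\gamma}r_bh_b^{(m)},\qquad X=\sum_{m\ne0}\frac{R^{(m)}}{mJ_s},\qquad Y=R-R^{(0)}-[U,X].$$

Then

$$R=\mathcal LX+R^{(0)}+Y-\Big[\lambda\sum_bp_b^2,X\Big].\tag{27}$$

The terms of $X$ are $O(\lambda)$, with derivatives $O(\lambda^2)$. Hence $\Omega\|\cdot\|_*^2=O(\lambda)$ both for $X$ and for the last term of Eq. (27). The terms of $Y$ and $R^{(0)}$ are bounded, with derivatives $O(\lambda)$, so the kinetic energy contributes $O(\lambda)$ to $\Omega\|Y\|_*^2$ and $\Omega\|R^{(0)}\|_*^2$.

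For each term let $\xi=\lambda\sum\Delta_x$, summed over a fixed neighborhood. By Eq. (17), $\langle\xi^2\rangle=O(\lambda^2)$ on average. A term of $Y$ either comes from an incomplete cutoff, which requires $\xi\ge3/16$, or is a multiple of $\chi_\gamma[V,h_b^{(m)}]/J_s$. In both cases it is bounded by $C\min(1,\xi)$. Since $|J_b|\le C(1+\xi)/\lambda$, it follows that $\Omega\|Y\|_*^2=O(\lambda)$.

For $R^{(0)}$, the double commutator with $U$ consists of terms $\pm\chi_\gamma\chi_{\gamma'}[h_{b'}^{(0)},[V,h_b^{(0)}]]$. They vanish between states in which the dimers of both cells are singlets, because $h_{b'}^{(0)}$ acts on such states as a number. Each expectation is thus at most $C\lambda^{-1}\|\xi\psi\|\sum\|n_d\chi_d\psi\|$, summed over those dimers.

Equations (18) and (21) give $\sum_d\|n_d\chi_d\psi\|^2=o(N)$ for the wider cutoff as well. Hence $\Omega\|R^{(0)}\|_*^2\to0$.

Finally, the part of $\mathcal LX$ with $|\mathcal L|\le\omega_1$ has norm at most $\omega_1\|X\|_*$. Projecting Eq. (27) on this interval proves $(c)$ and completes the proof.

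The difference from Ref. [3] has a simple origin. With truncated phonons the displacement is bounded, and as $\omega_0\to0$ all bonds reach the same maximal compression. The spin Hamiltonian then commutes with the $A_{1g}$ operator. Without truncation, a bond gains the energy $\alpha^2\langle h_b\rangle^2/\omega_0$, and Eq. (10) shows that the total gain is largest for dimers. Each dimer holds about $(3\alpha/4\omega_0)^2$ phonons, which eventually exceeds any fixed cutoff.

Equation (8) is an asymptotic statement about the model (1). We have not obtained a rate of convergence, nor long-range order at fixed $\omega_0$. A rough estimate, which is not part of the proof, indicates where this regime begins. Comparing the dimer state with a uniform state of bond energy $-0.335$ [20] gives a crossing at $\alpha^2/\omega_0\approx5J$, well above the values used in the numerical work of Ref. [3]. Our result therefore does not imply that the cuprates dimerize, and the random-exchange model may remain a useful approximation at finite $\omega_0$. That model cannot, however, be derived from Eq. (1) by letting $\omega_0\to0$ at fixed disorder strength.

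## IV. Conclusions

We have obtained the adiabatic limit of the $A_{1g}$ and $B_{1g}$ spectra of the spin–phonon model, with unrestricted phonon number, at any coupling, and uniformly in the size of the lattice. The ground state becomes locally a columnar array of singlets, as a consequence of the bound (10) and of the energy gained on double links. The phonons then act exactly as static Gaussian disorder, with means and variances renormalized by the spins. The spectrum converges to that of the two-triplet model (3), and the $A_{1g}$ line acquires the same weight as the $B_{1g}$ line. The $\omega_0^2$ law is a consequence of truncating the phonon space.
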